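# A short proof of the Francone–Ressayre branching theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a spherical subgroup $G\subset\widehat G$ of minimal rank, Francone and Ressayre described each branching multiplicity space as an intersection of kernels of powers of root operators. We give a one-page proof. It shows that the standard defining relations of an irreducible $\widehat G$-module are already defining relations over the Lie algebra of $G$. The proof is uniform and uses neither the classification of these pairs nor the theory of spherical varieties.

## 1. The theorem

We work over $\mathbb C$. Let $G$ be a connected reductive subgroup of a connected semisimple group $\widehat G$. As in [FR, §2.1], fix maximal tori and Borel subgroups $T\subset B\subset G$ and $\widehat T\subset\widehat B\subset\widehat G$ with $T\subset\widehat T$ and $B\subset\widehat B$.

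Write $\Phi\supset\Phi^+$ for the roots and positive roots of $G$, and $\widehat\Phi\supset\widehat\Phi^+\supset\widehat\Delta$ for the roots, positive roots and simple roots of $\widehat G$. For $\alpha\in\Phi^+$, fix an associated $\mathfrak{sl}_2$-triple $(X_\alpha,H_\alpha,X_{-\alpha})$ in $\mathfrak g$.

Let $\rho$ denote restriction of characters from $\widehat T$ to $T$. A *lift* of $\alpha\in\Phi$ is a root $\gamma\in\widehat\Phi$ with $\rho(\gamma)=\alpha$. Every $\alpha$ has a lift, since it is a nonzero $T$-weight of $\widehat{\mathfrak g}$. Let $\Phi^1$ be the set of roots with exactly one lift.

Assume that $(\widehat G,G)$ is *spherical of minimal rank*: some point of $\widehat G/\widehat B$ has an open $G$-orbit and is fixed by a maximal torus of $G$. Let $y$ be an element of the Weyl group $\widehat W$ such that $Gy\widehat B/\widehat B$ is dense, of minimal length with this property.

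Let $V_{\widehat\nu}$ be the irreducible $\widehat G$-module of highest weight $\widehat\nu$. Let $\widehat v$ span its weight space of weight $y\widehat\nu$.

**Theorem.** *For every finite-dimensional $G$-module $V$, the map $f\mapsto f(\widehat v)$ is an isomorphism from $\operatorname{Hom}_G(V_{\widehat\nu},V)$ onto the space of vectors $v\in V$ of weight $\rho(y\widehat\nu)$ such that*

1. *$X_\alpha v=0$ for all $\alpha\in\Phi^+\cap\Phi^1$;*
2. *$X_{-\rho(y\widehat\alpha)}^{\,m}\,v=0$ for all $\widehat\alpha\in\widehat\Delta$ with $\rho(y\widehat\alpha)\notin\Phi^1$ and all $m>\langle\widehat\nu,\widehat\alpha^\vee\rangle$.*

Take $V=V_\nu^*$, the dual of an irreducible $G$-module. Then
$$\operatorname{Hom}_G(V_{\widehat\nu},V_\nu^*)=(V_\nu^*\otimes V_{\widehat\nu}^*)^G=\operatorname{Mult}(\nu,\widehat\nu),$$
and we obtain [FR, Theorem 1], where $y$ is called $\widehat y_0$. That theorem is stated for the pairs
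$$(G\times G,G),\quad (\mathrm{SL}_{2n},\mathrm{Sp}_{2n})_{n\ge2},\quad (\mathrm{Spin}_{2n},\mathrm{Spin}_{2n-1})_{n\ge4},\quad (\mathrm{Spin}_7,G_2),\quad (E_6,F_4)$$
from Ressayre's classification [R]. Our definition of $\Phi^1$ is that of [FR, §2.1]. The introduction of [FR] describes $\Phi^1$ as empty for the first pair and as the set of long roots for the others. Section 4 checks that these descriptions agree, and that $y$ exists.

## 2. Earlier proofs and what is new

**Earlier proofs.**

- Parthasarathy, Ranga Rao and Varadarajan proved the tensor product case using enveloping algebras [PRV, Theorem 2.1].
- Kostant found generators for the annihilator of a suitable highest weight vector in $U(\mathfrak k)$, for any symmetric subalgebra $\mathfrak k$ [K, Theorems 0.1 and 1.24]. This gives a branching law of the above form for the listed pairs other than $(\mathrm{Spin}_7,G_2)$, which is not symmetric. He starts from the standard relations recalled below and finds the annihilator for an auxiliary subalgebra built from the Iwasawa decomposition. He then transfers it to $\mathfrak k$ by comparing leading terms and codimensions. Watanabe gives related presentations for quantum symmetric pairs, using induced modules [W].
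- Francone and Ressayre [FR] gave the only proof of the full statement that I know. It uses results on roots and orbits from [R], the graph of $G$-orbits in $\widehat G/\widehat B$, and the Borel–Weil theorem. It then constructs charts along the boundary divisors and computes pole orders, in two separate cases.

**What is new.** The contribution is the proof. Like [PRV] and [K], it finds the relations satisfied by a cyclic vector. Two observations make it short.

- The necessary facts about restriction of roots can be read off from the single surjection $\mathfrak g/\mathfrak t\to\widehat{\mathfrak g}/\mathfrak b$ onto the tangent space of the open orbit. This replaces the structure theory from [R], and no involution is needed.
- The standard relations are themselves highest weight vectors, so they generate the same submodule over $\mathfrak g$ as over $\widehat{\mathfrak g}$. This replaces both the boundary analysis of [FR] and the transfer argument of [K].

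Two small arguments in Lemma 1 also occur in [FR] and are repeated in full: the use of minimal length, and commutation because twice a root is not a root. Lemma 2 is a standard consequence of the Poincaré–Birkhoff–Witt (PBW) theorem; compare [D, §2.2].

**Textbook input.** Besides PBW and $\mathfrak{sl}_2$-theory, we use two facts. Neither involves the subgroup $G$.

*Length criterion* [H2, §5.7]. If $\gamma\in\widehat\Phi^+$, $w\in\widehat W$ and $w^{-1}\gamma$ is negative, then $\ell(s_\gamma w)<\ell(w)$.

*Standard relations* (Harish-Chandra; see [H1, §21.4]). Let $\mathfrak b\supset\widehat{\mathfrak t}$ be a Borel subalgebra of $\widehat{\mathfrak g}$ with simple roots $\gamma_i$, and let $0\ne F_i\in\widehat{\mathfrak g}_{-\gamma_i}$. Let $\lambda$ be a dominant integral weight, viewed as a character of $\mathfrak b$, and put $n_i=\langle\lambda,\gamma_i^\vee\rangle$. Let $M=U(\widehat{\mathfrak g})\otimes_{U(\mathfrak b)}\mathbb C_\lambda$ be the Verma module, with generator $z=1\otimes1$. Then each $z_i=F_i^{n_i+1}z$ spans a $\mathfrak b$-stable line, and $M/\sum_iU(\widehat{\mathfrak g})z_i$ is the irreducible module of highest weight $\lambda$.

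The short proof of the second fact is recalled in Section 4.

## 3. The proof

Let $\mathfrak b=\operatorname{Lie}(y\widehat By^{-1})$. Let $\mathfrak n$ be its nilradical and $R=y\widehat\Phi^+$ its set of roots. Put $\mathfrak h=\mathfrak g\cap\mathfrak b$. Since the orbit $Gy\widehat B/\widehat B$ is open,
$$\widehat{\mathfrak g}=\mathfrak g+\mathfrak b. \tag{$*$}$$

**Lemma 1.**

(a) *The map $\rho$ sends $R$ injectively into $\Phi$. For each $\gamma\in R$,*
$$X_{-\rho(\gamma)}=F_\gamma+N_\gamma,\qquad\text{with}\quad 0\ne F_\gamma\in\widehat{\mathfrak g}_{-\gamma},\quad N_\gamma\in\mathfrak n,\quad [F_\gamma,N_\gamma]=0.$$

(b) $\displaystyle\mathfrak h=\mathfrak t\oplus\bigoplus_{\alpha\in\Phi^+\cap\Phi^1}\mathbb CX_\alpha$.

*Proof.* (a) By $(*)$, the map of $T$-modules $\mathfrak g/\mathfrak t\to\widehat{\mathfrak g}/\mathfrak b$ is onto. The weights of the source are the elements of $\Phi$, each occurring once. The weights of the target, listed with multiplicity, are the $-\rho(\gamma)$ for $\gamma\in R$. So $\rho$ sends $R$ injectively into $\Phi$, and $X_{-\rho(\gamma)}$ is congruent modulo $\mathfrak b$ to a nonzero $F_\gamma\in\widehat{\mathfrak g}_{-\gamma}$.

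The difference $N_\gamma\in\mathfrak b$ has $T$-weight $-\rho(\gamma)\neq0$, so it lies in $\mathfrak n$. Since $\widehat\Phi=R\cup(-R)$, all $T$-weights of $\widehat{\mathfrak g}$ lie in $\Phi\cup\{0\}$. The bracket $[F_\gamma,N_\gamma]$ has weight $-2\rho(\gamma)$, so it vanishes.

(b) As $\mathfrak h$ is $T$-stable and contains $\mathfrak t$, we need only decide which $X_\alpha$ lie in $\mathfrak b$. A root $\alpha\notin\Phi^1$ has at least two lifts, at most one of them in $R$. Thus $\alpha=-\rho(\gamma)$ for some $\gamma\in R$, and $X_\alpha\notin\mathfrak b$ by (a).

Now let $\alpha\in\Phi^+\cap\Phi^1$, with unique lift $\gamma$. Then $X_{\pm\alpha}$ spans $\widehat{\mathfrak g}_{\pm\gamma}$. Hence $\gamma\in\widehat\Phi^+$, because $B\subset\widehat B$, and $s_\gamma$ has a representative in $G$. So $Gs_\gamma y\widehat B/\widehat B$ is dense, and minimality gives $\ell(s_\gamma y)\ge\ell(y)$. By the length criterion, $\gamma\in R$. Therefore $X_\alpha\in\mathfrak b$ and $X_{-\alpha}\notin\mathfrak b$. ∎

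**Lemma 2.**

(a) *For every character $\lambda$ of $\mathfrak b$, the natural map*
$$U(\mathfrak g)\otimes_{U(\mathfrak h)}\mathbb C_\lambda\longrightarrow U(\widehat{\mathfrak g})\otimes_{U(\mathfrak b)}\mathbb C_\lambda$$
*is an isomorphism of $\mathfrak g$-modules.*

(b) *If a vector $u$ in a $\widehat{\mathfrak g}$-module spans a $\mathfrak b$-stable line, then $U(\widehat{\mathfrak g})u=U(\mathfrak g)u$.*

*Proof.* Choose an ordered basis of a complement of $\mathfrak h$ in $\mathfrak g$. By $(*)$, it is also a basis of a complement of $\mathfrak b$ in $\widehat{\mathfrak g}$. By PBW, its ordered monomials form a basis of $U(\mathfrak g)$ as a right $U(\mathfrak h)$-module, and also of $U(\widehat{\mathfrak g})$ as a right $U(\mathfrak b)$-module. So the map in (a) takes a basis to a basis. Moreover $U(\widehat{\mathfrak g})=U(\mathfrak g)U(\mathfrak b)$, which gives (b). ∎

**Proof of the Theorem.** Write $\widehat\Delta=\{\widehat\alpha_i\}$. Relative to $\mathfrak b$, the simple roots are $\gamma_i=y\widehat\alpha_i$, and $\widehat v$ is a highest weight vector of weight $\lambda=y\widehat\nu$. Put
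$$\beta_i=\rho(\gamma_i),\qquad n_i=\langle\lambda,\gamma_i^\vee\rangle=\langle\widehat\nu,\widehat\alpha_i^\vee\rangle .$$

Use the standard relations with $F_i=F_{\gamma_i}$. Since $N_{\gamma_i}$ commutes with $F_i$ and kills $z$,
$$z_i=F_i^{n_i+1}z=(F_i+N_{\gamma_i})^{n_i+1}z=X_{-\beta_i}^{n_i+1}z .$$
Apply Lemma 2(a) to $M$ and Lemma 2(b) to each $z_i$. We obtain an isomorphism of $\mathfrak g$-modules
$$V_{\widehat\nu}\;\cong\;\bigl(U(\mathfrak g)\otimes_{U(\mathfrak h)}\mathbb C_\lambda\bigr)\Big/\sum_iU(\mathfrak g)\,X_{-\beta_i}^{n_i+1}z ,$$
under which $\widehat v$ corresponds to the class of $z$. As $G$ is connected, $G$-maps and $\mathfrak g$-maps $V_{\widehat\nu}\to V$ are the same. So $f\mapsto f(\widehat v)$ identifies $\operatorname{Hom}_G(V_{\widehat\nu},V)$ with the space of $v\in V$ such that
$$hv=\lambda(h)v\quad\text{for all }h\in\mathfrak h,\qquad\qquad X_{-\beta_i}^{n_i+1}v=0\quad\text{for all }i .$$

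By Lemma 1(b), the equations on the left say that $v$ has weight $\rho(y\widehat\nu)$ and satisfies condition 1. The equations on the right with $\beta_i\notin\Phi^1$ are condition 2.

The remaining equations follow from those on the left. Indeed, if $\beta_i\in\Phi^1$, then $X_{\pm\beta_i}$ spans $\widehat{\mathfrak g}_{\pm\gamma_i}$. So $X_{\beta_i}$ and the coroot $\gamma_i^\vee$ lie in $\mathfrak h$, giving $X_{\beta_i}v=0$ and $\gamma_i^\vee v=n_iv$. Since $V$ is finite-dimensional, $\mathfrak{sl}_2$-theory gives $X_{-\beta_i}^{n_i+1}v=0$. ∎

## 4. Routine verifications

We include these so that nothing depends on [FR] or [R], and so that the cost of the textbook input is visible.

**Existence of $y$.** Maximal tori of $G$ are conjugate, so $T$ fixes a point $x$ of the open orbit. Let $\mathfrak b_x$ be the corresponding Borel subalgebra. Then $\widehat{\mathfrak g}/\mathfrak b_x$ is a quotient of $\mathfrak g/\mathfrak t$, so it has no zero $T$-weight. Hence $\widehat{\mathfrak t}\subset\mathfrak b_x$, which means that $x=w\widehat B/\widehat B$ for some $w\in\widehat W$.

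**The set $\Phi^1$ for the listed pairs.** For $(G\times G,G)$, every root has two lifts, so $\Phi^1=\varnothing$.

In general, Lemma 1(a) shows that $\rho$ maps $\widehat\Phi$ to $\Phi$ with fibres of size one or two. So $\Phi\setminus\Phi^1$ is the set of nonzero weights of the $G$-module $\widehat{\mathfrak g}/\mathfrak g$, and it has $|\widehat\Phi|-|\Phi|$ elements. For the other four pairs, $(|\widehat\Phi|,|\Phi|)$ equals
$$(4n^2-2n,\ 2n^2),\qquad(2n(n-1),\ 2(n-1)^2),\qquad(18,12),\qquad(72,48).$$
Thus $\Phi\setminus\Phi^1$ is a nonempty proper subset of $\Phi$, stable under the Weyl group of $G$. It is therefore the set of short roots or the set of long roots.

Suppose it contained a long root $\alpha$. Choose a short root $\beta$ with $(\alpha,\beta)>0$. By $\mathfrak{sl}_2$-theory, the short root $\alpha-\beta=-s_\alpha\beta$ would also be a weight of $\widehat{\mathfrak g}/\mathfrak g$, a contradiction. Hence $\Phi^1$ is the set of long roots.

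**The standard relations.** This is the usual argument [H1, §21]. Complete each $F_i$ to an $\mathfrak{sl}_2$-triple $(E_i,\gamma_i^\vee,F_i)$. We have $[E_j,F_i]=0$ for $j\ne i$, and
$$E_iF_i^{k+1}z=(k+1)(n_i-k)F_i^kz .$$
So every $E_j$ kills $z_i$. Hence $z_i$ spans a $\mathfrak b$-stable line and generates a submodule whose weights are strictly below $\lambda$.

On $Q=M/\sum_iU(\widehat{\mathfrak g})z_i$, the operators $E_i$ and $F_i$ are locally nilpotent, because they are ad-nilpotent and a power of each kills the generator. The set of weights of $Q$ is therefore $\widehat W$-stable. Only finitely many dominant weights lie below $\lambda$, and the weight spaces are finite-dimensional, so $\dim Q<\infty$. Thus $Q$ is completely reducible. It is generated by its one-dimensional $\lambda$-weight space, so it is irreducible.

## 5. Complement: arbitrary spherical subalgebras

This section is not needed for the Theorem. Lemma 2 used only $(*)$, so the same argument also proves Kostant's presentation, without the assumption that the subalgebra is symmetric.

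Keep the notation of the standard relations. Let $L$ be the irreducible quotient of $M$, and $\widehat v$ the image of $z$. Let $\mathfrak g$ be any Lie subalgebra with $\widehat{\mathfrak g}=\mathfrak g+\mathfrak b$, and choose $Y_i\in\mathfrak g\cap(F_i+\mathfrak b)$. The vectors $F_i^k\widehat v$, for $0\le k\le n_i$, form a basis of a subspace stable under $F_i$ and $\mathfrak b$. Let $q_i$ be the monic characteristic polynomial of $Y_i$ on this subspace.

**Proposition.** *The annihilator of $\widehat v$ in $U(\mathfrak g)$ is the left ideal generated by the $q_i(Y_i)$ and the $h-\lambda(h)$ for $h\in\mathfrak g\cap\mathfrak b$.*

*Proof.* Fix $i$. The span $M_k$ of $z,F_iz,\dots,F_i^kz$ is $\mathfrak b$-stable. By induction, $Y_i^{k+1}z\in F_i^{k+1}z+M_k$. Hence $q_i(Y_i)z-z_i\in M_{n_i}$. This vector maps to zero in $L$ by Cayley–Hamilton, and $M_{n_i}$ maps injectively to $L$. So $z_i=q_i(Y_i)z$. Now apply Lemma 2 as in the proof of the Theorem. ∎

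For the fixed subalgebra of an involution $\theta$, choose $\mathfrak b$ adapted to the Iwasawa decomposition as in [K]. Take $Y_i=F_i$ if $\theta F_i=F_i$, and $Y_i=F_i+\theta F_i$ otherwise. The Proposition then gives the relations of [K, Theorem 0.1].
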